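\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Exa}[Theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\kk}{\mathsf{k}}

\begin{document}

\title{Amalgams of skew braces and embeddings into finite simple skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the amalgamation problem for skew braces. Unlike groups, two skew braces with a common sub-skew brace need not embed compatibly into a third one. We find the only obstruction, which is a condition on conjugacy classes. If the two skew braces are finite and the obstruction vanishes, the third one can be taken finite and simple. We also prove that amalgamated products of finite skew braces are residually finite, and that every finite skew brace of nilpotent type embeds into a finite simple one of nilpotent type.
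\end{abstract}

\section*{Introduction}

\emph{Braces} \cite{Rump07} and \emph{skew braces} \cite{GV17} are the algebraic structures behind non-degenerate set-theoretic solutions of the Yang-Baxter equation. Groups are a special case, and a basic question is which parts of group theory survive. Three classical facts about groups concern \emph{amalgams}. Two groups with a common subgroup embed compatibly into a third group. If they are finite, the third group can be taken finite \cite{Neu54}, and hence finite and simple. Finally, an amalgamated product of finite groups is residually finite \cite{Bau63}.

Much less is known about what a \emph{finite simple} skew brace can contain. The first non-trivial finite simple braces were found by D.~Bachiller \cite{Bac18}. F.~Ced\'o, E.~Jespers and J.~Okni\'nski showed that every finite abelian group occurs inside the additive group of one \cite{CJO21}. For non-abelian additive groups, families were constructed by N.~Byott \cite{Byo24} and M.~Damele \cite{Dam26a}. The first examples with non-abelian nilpotent additive group are recent and have nilpotency class two \cite{Dam26b}. The closest general embedding theorem that we know is due to V.~Bardakov and V.~Gubarev \cite{BG22}, who embed any skew brace into one coming from a Rota-Baxter operator on a group.

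In this article, we determine what becomes of the three facts above. We have found neither a solution of the amalgamation problem for skew braces nor an earlier formulation of it in the literature. The first fact fails, already for skew braces of order $6$, and we give a necessary and sufficient condition for an amalgam to be embeddable. The second fact holds whenever this condition does: an embeddable finite amalgam embeds into a finite simple skew brace (Theorem \ref{TheoMain}). The third fact always holds (Theorem \ref{TheoRF}). It follows that epimorphisms of skew braces are surjective, also in the finite category, and we obtain a description of the finite amalgamation bases. The simple skew braces that we construct have non-abelian additive group, so we make no claim about embeddings within the class of braces.

We work throughout with the exactly factorized group attached to a skew brace. The main difficulty lies in the finite case. There we need a finite quotient of an infinite group in which two given subgroups still have no non-trivial conjugate elements.

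The \emph{first section} relates skew braces to exact factorizations. The \emph{second section} gives examples of amalgams which do not embed, and defines the obstruction. The \emph{third section} studies \emph{transverse} pairs of subgroups, and the \emph{fourth section} shows that in a virtually free group they stay transverse in suitable finite quotients. The \emph{fifth section} contains the embedding theorem and its consequences, and the \emph{sixth section} treats residual finiteness. The \emph{seventh section} gives a separate construction of simple skew braces, which preserves nilpotency of the additive group and solvability of both groups.

\section{Skew braces and exact factorizations}

\begin{Def}[\cite{GV17}]
A \emph{skew brace} $(A,\circ,\cdot)$ is a set with two group laws such that, for each $a\in A$, the map
\[
\lambda_a(b) = a^{-1}\cdot(a\circ b)
\]
is an automorphism of $(A,\cdot)$.
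\end{Def}

We call $(A,\cdot)$ the \emph{additive} and $(A,\circ)$ the \emph{multiplicative} group. They have the same unit $e$, and their inverses are written $a^{-1}$ and $\bar a$ respectively. The map $\lambda$ is an action of $(A,\circ)$. A \emph{brace} is a skew brace with abelian additive group, and $A$ is \emph{of nilpotent type} if $(A,\cdot)$ is nilpotent.

An \emph{ideal} is the kernel of a homomorphism, and $A\neq\{e\}$ is \emph{simple} if its only ideals are $\{e\}$ and $A$. An ideal $I$ is a sub-skew brace which is normal in $(A,\cdot)$, so $A$ is simple whenever $(A,\cdot)$ is. Passing to $A/I$ shows that
\begin{equation}\label{EqIdeal}
y^{-1}\cdot\lambda_x(y)\in I,\qquad x\in I,\ y\in A.
\end{equation}

\begin{Def}
A \emph{triple} $(\Gamma,P,Q)$ is a group with two subgroups. A \emph{morphism} of triples is a group homomorphism which maps the first subgroup into the first and the second into the second. A triple is \emph{exact} if $\Gamma = PQ$ and $P\cap Q = 1$. It is \emph{transverse} if
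\[
P\cap\gamma Q\gamma^{-1} = 1\qquad\text{for all }\gamma\in\Gamma,
\]
and we then also call $P$ and $Q$ transverse.
\end{Def}

Transversality is symmetric in $P$ and $Q$, and says that $P$ acts freely on $\Gamma/Q$. Exact triples are transverse.

Skew braces give exact triples, as is known from \cite{LYZ00,GV17}. Let $\Gamma_A = (A,\cdot)\rtimes_\lambda(A,\circ)$, with product
\[
[k,c][l,d] = [k\cdot\lambda_c(l),c\circ d],
\]
and put
\[
\pp(a) = [a,a],\qquad \qq(a) = [e,a],\qquad \kk(a) = [a,e] = \pp(a)\qq(a)^{-1}.
\]
Let $P_A,Q_A,K_A$ be the images of these three maps. They are subgroups, and $K_A$ is normal. The group $\Gamma_A$ acts on $A$ by $[k,c]x = k\cdot\lambda_c(x)$. Here $P_A$ acts regularly and $Q_A$ is the stabilizer of $e$, so $(\Gamma_A,P_A,Q_A)$ is exact. This construction is functorial. If $C\subseteq A$ is a sub-skew brace, then $\Gamma_C\subseteq\Gamma_A$ and
\begin{equation}\label{EqInt}
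P_A\cap\Gamma_C = P_C,\qquad Q_A\cap\Gamma_C = Q_C,\qquad K_A\cap\Gamma_C = K_C.
\end{equation}

Conversely, an exact triple $(\Sigma,R,S)$ gives a skew brace \cite{GV17,SV18}. Its additive group is $\Sigma$, and
\begin{equation}\label{EqFact}
(rs^{-1})\circ y = rys^{-1},\qquad r\in R,\ s\in S,\ y\in\Sigma.
\end{equation}
Thus $(\Sigma,\circ)\cong R\times S$, the $\circ$-inverse of $rs^{-1}$ is $r^{-1}s$, and $\lambda_{rs^{-1}}(y) = sys^{-1}$. We always regard an exact triple as a skew brace in this way.

\begin{Lem}\label{LemHom}
If $f$ is a morphism from $(\Gamma_A,P_A,Q_A)$ to an exact triple $(\Sigma,R,S)$, then $a\mapsto f(\kk(a))$ is a homomorphism of skew braces $A\to\Sigma$.
\end{Lem}
\begin{proof}
The map is additive. Since $f(\kk(a)) = f(\pp(a))f(\qq(a))^{-1}$, formula \eqref{EqFact} gives
\[
f(\kk(a))\circ f(\kk(b)) = f\big(\pp(a)\kk(b)\qq(a)^{-1}\big) = f(\kk(a\circ b)).\qedhere
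\]
\end{proof}

Taking for $f$ the identity, we get an embedding $\kk:A\to\Gamma_A$ of skew braces, compare \cite{BG22}.

\section{Examples of amalgams}

\begin{Def}
An \emph{amalgam} $(A,B;C)$ consists of skew braces $A$ and $B$ whose intersection $C$ is a sub-skew brace of both, with the same operations. An \emph{embedding} of the amalgam into a skew brace $D$ is a pair of injective homomorphisms $A\to D$ and $B\to D$ which agree on $C$. It is \emph{strong} if the two images intersect exactly in the image of $C$.
\end{Def}

\begin{Exa}\label{ExaSix}
Let $A$ and $B$ be copies of the group $S_3$ which share the subgroup $C = \langle c\rangle$ of order $3$. Put $x\circ y = x\cdot y$ on $A$ and $x\circ y = y\cdot x$ on $B$. This amalgam has no embedding. Suppose that it lies in $D$, and take transpositions $b\in A$ and $b'\in B$. Then
\[
\lambda_c(b) = b,\qquad \lambda_c(b') = c^{-1}\cdot b'\cdot c.
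\]
Both $b$ and $b'$ invert $c$ in $(D,\cdot)$, so $x = b\cdot b'$ commutes with $c$. We get
\[
c\circ x = c\cdot b\cdot c^{-1}\cdot b'\cdot c = c^2\cdot x\cdot c = x,
\]
which forces $c = e$.
\end{Exa}

\begin{Exa}
The same happens for braces. Let $A$ be the $\F_2$-algebra with basis $c_1,c_2,b$ in which the only non-zero product of basis vectors is $c_2b = c_1$. Let $B$ have basis $c_1,c_2,b'$, with only non-zero product $c_1b' = c_2$. These are braces for $x\circ y = x+y+xy$, and they share the span $C$ of $c_1$ and $c_2$. For $c = c_1+c_2$ we have $\lambda_c(b) = c_1+b$ and $\lambda_c(b') = c_2+b'$. In any skew brace containing the amalgam, we again get the contradiction
\[
c\circ(b\cdot b') = c\cdot c_1\cdot b\cdot c_2\cdot b' = b\cdot b'.
\]
\end{Exa}

In Example \ref{ExaSix}, the element $[c^{-1},c]\in\Gamma_C$ is conjugate to $\pp(c)$ in $\Gamma_A$ and to $\qq(c)$ in $\Gamma_B$. This leads to the following condition.

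\begin{Def}\label{DefSep}
Let $(A,B;C)$ be an amalgam, so that $\Gamma_A\cap\Gamma_B = \Gamma_C$. Let $\approx$ be the equivalence relation on $\Gamma_A\cup\Gamma_B$ generated by conjugacy in $\Gamma_A$ and conjugacy in $\Gamma_B$. The amalgam is \emph{separated} if there are no non-trivial $x\in P_A\cup P_B$ and $y\in Q_A\cup Q_B$ with $x\approx y$.
\end{Def}

For finite $A$ and $B$, this is a connectivity question in a graph with at most $|A|^2+|B|^2$ vertices.

\section{Transverse triples}

We first complete a transverse triple to an exact one. Let $V_4$ denote the Klein four-group.

\begin{Prop}\label{PropComp}
Let $(\Gamma,P,Q)$ be a triple, and $\Omega$ a $\Gamma$-set on which $P$ acts freely and $Q$ fixes a point. Then the action is a morphism to an exact triple $(\Sym(\Omega),R,S)$. If $\Omega$ is finite, the action on the first factor of $\Omega\times V_4$ is a morphism to an exact triple with group $\Alt(\Omega\times V_4)$.

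In particular, a transverse triple has an injective morphism to an exact triple. If $\Gamma$ is finite, the target can be taken to be a finite simple alternating group.
\end{Prop}
\begin{proof}
Identify $\Omega$ with $P\times Y$ as a $P$-set, and choose a group structure on $Y$. Then $R = P\times Y$ acts regularly on $\Omega$ and contains the image of $P$. Let $S$ be the stabilizer in $\Sym(\Omega)$ of a point fixed by $Q$. As $R$ is regular, $(\Sym(\Omega),R,S)$ is exact.

If $\Omega$ is finite, then $\Gamma$ and the regular group $R\times V_4$ act on $\Omega\times V_4$ by even permutations. We take $R\times V_4$ and a point stabilizer in $\Alt(\Omega\times V_4)$. For the last statement, use the faithful $\Gamma$-set $\Omega = \Gamma/Q\sqcup\Gamma$.
\end{proof}

Applying this to the $\Gamma_A$-set $A$ and using Lemma \ref{LemHom}, we obtain a form of Cayley's theorem.

\begin{Cor}
A skew brace $A$ of finite order $n>1$ embeds into a simple skew brace with additive group $\Alt(4n)$ and multiplicative group $(A,\circ)\times V_4\times\Alt(4n-1)$.
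\end{Cor}

One can also factorize a single element freely.

\begin{Lem}\label{LemAdjoin}
Let $(\Gamma,P,Q)$ be transverse and $\gamma\in\Gamma\setminus PQ$. With $x$ of infinite order, put
\[
\Gamma' = \Gamma*\langle x\rangle,\qquad P' = \langle P,x\rangle,\qquad Q' = \langle Q,x^{-1}\gamma\rangle.
\]
Then $(\Gamma',P',Q')$ is transverse and $\gamma\in P'Q'$. Every morphism from $(\Gamma,P,Q)$ to an exact triple extends to $(\Gamma',P',Q')$.
\end{Lem}
\begin{proof}
Clearly $\gamma\in P'Q'$. To extend a morphism $f$ to $(\Sigma,R,S)$, write $f(\gamma) = rs$ with $r\in R$, $s\in S$ and send $x$ to $r$.

Call a word $x^{\epsilon_1}g_1\cdots x^{\epsilon_m}g_m$, with $m\geq1$, $\epsilon_i = \pm1$ and $g_i\in\Gamma$, \emph{cyclically reduced} if $g_i\neq1$ whenever $\epsilon_{i+1} = -\epsilon_i$, indices being read modulo $m$. By the conjugacy theorem for free products, such a word is not conjugate into $\Gamma$, and two such words are conjugate only if they are cyclic permutations of each other. Moreover, elements of $\Gamma$ which are conjugate in $\Gamma'$ are conjugate in $\Gamma$.

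An element of $P'$ is conjugate to an element of $P$, or to a cyclically reduced word with all $g_i\in P$. Put $y = x^{-1}\gamma$. An element of $Q'$ is conjugate to an element of $Q$, or to a word $y^{\epsilon_1}q_1\cdots y^{\epsilon_m}q_m$ with $q_i\in Q$ and $q_i\neq1$ whenever $\epsilon_{i+1} = -\epsilon_i$. The latter is conjugate to $x^{-\epsilon_1}g_1\cdots x^{-\epsilon_m}g_m$, where
\[
g_i = \gamma q_i,\quad \gamma q_i\gamma^{-1},\quad q_i,\quad q_i\gamma^{-1}
\qquad\text{for}\qquad
(\epsilon_i,\epsilon_{i+1}) = (1,1),\ (1,-1),\ (-1,1),\ (-1,-1)
\]
respectively. No $g_i$ lies in $P$: in the outer two cases because $\gamma\notin PQ$, and in the inner two by transversality. So this word is cyclically reduced and is not conjugate into $P'$. Finally, a non-trivial element of $Q$ is not conjugate into $P'$, since $P$ and $Q$ are transverse.
\end{proof}

To an amalgam $(A,B;C)$ we attach the triple
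\begin{equation}\label{EqTriple}
\Gamma = \Gamma_A*_{\Gamma_C}\Gamma_B,\qquad P = \langle P_A,P_B\rangle,\qquad Q = \langle Q_A,Q_B\rangle.
\end{equation}
We use the normal form and conjugacy theorems for amalgamated products \cite[Section 4.2]{MKS66} in the following form. Two reduced words for the same element outside $\Gamma_C$ begin with letters in the same factor and in the same left coset of $\Gamma_C$. Elements of the factors are conjugate in $\Gamma$ only if they are related by $\approx$. A cyclically reduced word of length at least two is not conjugate into a factor. Two such words are conjugate only if one arises from the other by a cyclic permutation followed by conjugation by an element of $\Gamma_C$.

\begin{Prop}\label{PropTrans}
If $(A,B;C)$ is separated, the triple \eqref{EqTriple} is transverse.
\end{Prop}
\begin{proof}
By \eqref{EqInt}, an element of $P$ lies in $P_C$ or is a reduced word in $\Gamma$ with letters in $P_A$ and $P_B$. It can be cyclically reduced by conjugating within $P$. The same holds for $Q$.

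We first show that $P\cap Q = 1$. An element of $P\cap Q\cap\Gamma_C$ lies in $P_C\cap Q_C = 1$. For an element of $P\cap Q$ outside $\Gamma_C$, compare the first letters of its two reduced forms. Say they are $r\in P_A\setminus P_C$ and $s\in Q_A\setminus Q_C$. Then
\[
r\in s\Gamma_C = sQ_CP_C\subseteq Q_AP_C.
\]
As $P_A\cap Q_A = 1$, this gives $r\in P_C$, a contradiction.

Now suppose that non-trivial elements $x\in P$ and $y\in Q$ are conjugate in $\Gamma$. We may assume that both are cyclically reduced. If one lies in a factor, so does the other, and then $x\approx y$ contradicts separatedness. Otherwise $x = \gamma y'\gamma^{-1}$, with $y'\in Q$ a cyclic permutation of $y$ and $\gamma\in\Gamma_C$. Write $\gamma = rs$ with $r\in P_C$ and $s\in Q_C$. Then $r^{-1}xr = sy's^{-1}$ is a non-trivial element of $P\cap Q$, which is impossible.
\end{proof}

\section{Transverse subgroups of virtually free groups}

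We need the following known results.
\begin{itemize}
\item A finitely generated subgroup of a free group is an intersection of subgroups of finite index. An immersion of a finite connected graph into a finite rose factors through an embedding into a finite connected cover \cite{Hal49,Sta83}.
\item A finitely generated torsion-free virtually free group is free \cite{Sta68}.
\item A finitely generated virtually free group has finitely many conjugacy classes of elements of finite order \cite{KPS73}. Non-conjugate elements in it stay non-conjugate in some finite quotient \cite{Dye79}.
\end{itemize}

The next lemma is the case of graphs in the method of canonical retractions and trivial wall projections of D.~Wise and F.~Haglund \cite{Wis02,HW12}, see also \cite{She23}. We include a proof.

\begin{Lem}\label{LemRetr}
Let $F$ be a finitely generated free group. Let $U,V_1,\ldots,V_t$ be finitely generated subgroups, with $U$ transverse to each $V_i$. Then there are a subgroup $F_0\subseteq F$ of finite index and a homomorphism $\varrho:F_0\to F$ which is the identity on $U\cap F_0$ and is trivial on $F_0\cap fV_if^{-1}$ for all $f\in F$ and all $i$.
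\end{Lem}
\begin{proof}
Write $F = \pi_1(X)$ for a rose $X$, and represent $U$ and $V_i$ by immersions of finite connected based graphs $Y\to X$ and $Z_i\to X$. Embed each of these graphs into a finite connected cover of $X$, and choose a finite connected regular cover $\tilde X$ which covers all of these covers. The components of the pullbacks of $Y$ and $Z_i$ to $\tilde X$ are called \emph{elevations}. By regularity, every elevation embeds into $\tilde X$, and we view it as a subgraph.

Let $\tilde Y$ be the based elevation of $Y$, so that $\pi_1(\tilde Y) = U\cap\pi_1(\tilde X)$. If $\tilde Z$ is an elevation of some $Z_i$, then $\tilde Y\cap\tilde Z$ is a forest. Indeed, a cycle in it would give a non-trivial element of $F$ which is conjugate into both $U$ and $V_i$.

We define a finite cover $\hat X\to\tilde X$ and a map $\hat X\to\tilde Y$. The vertices of $\hat X$ are the pairs $(y,v)$ of a vertex of $\tilde Y$ and a vertex of $\tilde X$, and $(y,v)$ maps to $y$. An edge $\eta$ of $\tilde X$ from $v$ to $v'$ lifts to an edge from $(y,v)$ to $(y',v')$, according to the following rules.
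\begin{itemize}
\item If $\eta\subseteq\tilde Y$ and $y = v$, then $y' = v'$ and the lift maps to $\eta$.
\item If $\eta\subseteq\tilde Y$ and $y = v'\neq v$, then $y' = v$ and the lift maps to the reverse of $\eta$.
\item Otherwise $y' = y$, and the lift maps to the vertex $y$.
\end{itemize}
For each $\eta$ the map $y\mapsto y'$ is a permutation, and the rules are compatible with reversing edges. So $\hat X$ is a cover of $\tilde X$. Let $F_0$ be its fundamental group at $(*,*)$, where $*$ is the base point of $\tilde Y$. Let $\varrho:F_0\to\pi_1(\tilde Y)\subseteq F$ be the induced map.

A based loop in $\tilde Y$ lifts to a loop through vertices of the form $(v,v)$, and this lift maps back to the original loop. Hence $\varrho$ is the identity on $U\cap F_0 = \pi_1(\tilde Y)$. An element of $F_0\cap fV_if^{-1}$ is freely homotopic in $\hat X$ to a closed path lying over a closed path in some elevation $\tilde Z$ of $Z_i$. Its image in $\tilde Y$ only traverses edges of the forest $\tilde Y\cap\tilde Z$, so it is null-homotopic.
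\end{proof}

\begin{Theorem}\label{TheoSep}
Let $\Gamma$ be a finitely generated virtually free group, and let $P,Q$ be finitely generated transverse subgroups. Every subgroup of finite index in $\Gamma$ contains a normal subgroup $N$ of finite index in $\Gamma$ such that the images of $P$ and $Q$ in $\Gamma/N$ are transverse.
\end{Theorem}
\begin{proof}
Choose a free normal subgroup $F$ of finite index. Apply Lemma \ref{LemRetr} to $U = P\cap F$ and $V_i = F\cap\gamma_iQ\gamma_i^{-1}$, where the $\gamma_i$ represent the cosets of $F$. Apply it once more with $P$ and $Q$ interchanged. We can then choose a normal subgroup $M$ of $\Gamma$ of finite index $m$, contained in $F$ and in the given subgroup, with the following properties.
\begin{enumerate}
\item There is a homomorphism $\varrho:M\to F$ which is the identity on $P\cap M$ and trivial on all $\Gamma$-conjugates of $Q\cap M$.
\item The same holds with $P$ and $Q$ interchanged.
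\item Non-trivial elements of finite order $x\in P$ and $y\in Q$ never become conjugate in $\Gamma/M$.
\end{enumerate}
For (3), note that such $x$ and $y$ are not conjugate in $\Gamma$, and that only finitely many pairs of conjugacy classes are involved.

Put $P_1 = P\cap M$ and $P_2 = [P_1,P_1]P_1^m$, and define $Q_1,Q_2$ likewise. Then $P_2$ is finitely generated and has finite index in $P_1$. Hence there is a homomorphism $\theta$ from $F$ to a finite group with $P_1\cap\Ker(\theta)\subseteq P_2$. Let $N_1$ be the largest normal subgroup of $\Gamma$ contained in $\Ker(\theta\varrho)$. It has finite index, and by (1),
\[
Q_1\subseteq N_1,\qquad P\cap N_1\subseteq P_2.
\]
In the same way, (2) gives a normal subgroup $N_2\subseteq M$ of finite index in $\Gamma$ with
\[
P_1\subseteq N_2,\qquad Q\cap N_2\subseteq Q_2.
\]
Put $N = N_1\cap N_2$.

Suppose that the images of $P$ and $Q$ in $\Gamma/N$ are not transverse. Then there are $x\in P$ and $y\in Q$ whose images are conjugate and have prime order $\ell$.

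Assume first that $x\in M$. Then also $y\in M$, so $y\in Q_1\subseteq N_1$ and therefore $x\in N_1$. As $x\in P_1\subseteq N_2$, we get $x\in N$, a contradiction.

So $x,y\notin M$, and $\ell$ divides $m$. The group $H = \langle x\rangle P_1$ contains $P_1$ as a normal subgroup of index $\ell$. We claim that $H$ has torsion. If not, $H$ is free, and the map $H\to H/P_1\cong\Z/\ell\Z$ lifts to a homomorphism $\phi:H\to\Z/\ell^2\Z$. Then $\phi(P_1)$ has exponent dividing $\ell$, so $\phi(P_2) = 0$, while $\phi(x^\ell)\neq0$. This contradicts $x^\ell\in P\cap N\subseteq P_2$.

Since $P_1$ is torsion-free, the coset $xP_1$ now contains an element of finite order. By symmetry, so does $yQ_1$. These two elements are non-trivial and are conjugate in $\Gamma/M$, which contradicts (3).
\end{proof}

\section{Embeddings of amalgams}

\begin{Theorem}\label{TheoMain}
For an amalgam $(A,B;C)$ of skew braces, the following are equivalent.
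\begin{enumerate}
\item It embeds into a skew brace.
\item It is separated.
\item It embeds strongly into a skew brace.
\end{enumerate}
If $A$ and $B$ are finite, these conditions are also equivalent to the following one.
\begin{enumerate}
\item[(4)] It embeds strongly into a finite simple skew brace whose additive group is an alternating group.
\end{enumerate}
\end{Theorem}
\begin{proof}
An embedding into $D$ gives injective morphisms from the triples of $A$ and $B$ to $(\Gamma_D,P_D,Q_D)$, which agree on $\Gamma_C$. Elements related by $\approx$ become conjugate in $\Gamma_D$. Since $P_D$ and $Q_D$ are transverse, (1) implies (2).

Assume (2). The triple $(\Gamma,P,Q)$ of \eqref{EqTriple} is transverse by Proposition \ref{PropTrans}. By Proposition \ref{PropComp}, it has an injective morphism $f$ to an exact triple $(\Sigma,R,S)$. Lemma \ref{LemHom} gives injective homomorphisms $f\kk:A\to\Sigma$ and $f\kk:B\to\Sigma$ which agree on $C$. This embedding is strong because $K_A\cap K_B = K_C$ in $\Gamma$. So (3) holds.

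If $A$ and $B$ are finite, then $\Gamma$ is finitely generated and virtually free \cite{KPS73}, and $P,Q$ are finitely generated. As $\Gamma$ is residually finite, Theorem \ref{TheoSep} gives a finite quotient $\Gamma/N$ which is injective on $\Gamma_A\cup\Gamma_B$ and in which the images of $P$ and $Q$ are transverse. Applying the previous argument to $\Gamma/N$, we can take for $\Sigma$ a finite simple alternating group. This proves (4).

Clearly (3) and (4) each imply (1).
\end{proof}

\begin{Cor}
Every sub-skew brace $C\subseteq A$ is the equalizer of two embeddings of $A$ into a skew brace $D$. If $A$ is finite, $D$ can be taken finite and simple. In particular, epimorphisms are surjective both in the category of skew braces and in that of finite skew braces.
\end{Cor}
\begin{proof}
The amalgam of two copies of $A$ along $C$ embeds into $A$. By Theorem \ref{TheoMain}, it also has a strong embedding.
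\end{proof}

We call $C$ an \emph{amalgamation base} if every amalgam $(A,B;C)$ has an embedding.

\begin{Cor}
A finite skew brace $C$ is an amalgamation base if and only if every element of prime order in $\Gamma_C\setminus K_C$ is conjugate in $\Gamma_C$ to an element of $P_C\cup Q_C$. If this fails, there is a finite amalgam over $C$ without an embedding.
\end{Cor}
\begin{proof}
Assume the condition, and suppose that $(A,B;C)$ is not separated. Take a shortest chain $x_0,\ldots,x_n$ from a non-trivial element of $P_A\cup P_B$ to an element of $Q_A\cup Q_B$, in which consecutive terms are conjugate in $\Gamma_A$ or in $\Gamma_B$. Then $n\geq2$ and $x_1,\ldots,x_{n-1}\in\Gamma_C$. Raising the chain to a power, we may assume that all terms have prime order. None lies in $K_A\cup K_B$, since $x_0$ does not. So each inner term is conjugate in $\Gamma_C$ into $P_C$ or into $Q_C$. By transversality in $\Gamma_A$ and $\Gamma_B$, we see inductively that each is conjugate into $P_C$. The last step of the chain then contradicts transversality.

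Conversely, let $u = [k,c]$ have prime order $\ell$, with $c\neq e$, and suppose that $u$ is not conjugate into $P_C\cup Q_C$. For an exact triple $(\Sigma,R,S)$, the map
\[
\Gamma_\Sigma\to\Sigma\times R\times S,\qquad [x,rs^{-1}]\mapsto(xs,r,s)
\]
is an isomorphism. Let $f$ be an injective morphism from the triple of $C$ to $(\Sigma,R,S)$, and embed $C$ into $\Sigma$ by Lemma \ref{LemHom}. Then any $v = [l,c]\in\Gamma_C$ corresponds to $\big(f(v),f(\pp(c)),f(\qq(c))\big)$. Hence two such elements are conjugate in $\Gamma_\Sigma$ as soon as their images under $f$ are conjugate in $\Sigma$.

Apply Proposition \ref{PropComp} to $\Omega = \Gamma_C/Q_C\sqcup\Gamma_C$. Both $u$ and $\pp(c)$ have order $\ell$ and act without fixed points, so they are conjugate in $\Sym(\Omega)$. This gives a finite skew brace $A\supseteq C$ with $u$ conjugate to $\pp(c)$ in $\Gamma_A$. Interchanging the roles of the two subgroups, we get a finite skew brace $B\supseteq C$ with $u$ conjugate to $\qq(c)$ in $\Gamma_B$. The amalgam $(A,B;C)$ is not separated.
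\end{proof}

\begin{Exa}
Let $G$ be a finite group, viewed as the skew brace $(G,\cdot,\cdot)$. Then $\Gamma_G = G\times G$, with $K_G = G\times1$, $Q_G = 1\times G$ and $P_G$ the diagonal. So $G$ is an amalgamation base for skew braces if and only if any two elements of the same prime order in $G$ are conjugate.
\end{Exa}

\section{Residual finiteness of amalgamated products}

Skew braces form a variety, so pushouts exist. A skew brace is \emph{residually finite} if each element $u\neq e$ stays different from $e$ under some homomorphism to a finite skew brace.

\begin{Theorem}\label{TheoRF}
The pushout $U$ of any diagram $A\leftarrow C\rightarrow B$ of finite skew braces is residually finite.
\end{Theorem}
\begin{proof}
Replace $A$ and $B$ by their images in $U$, and $C$ by the intersection of these images. This does not change the pushout. So we may assume that $(A,B;C)$ is an amalgam which embeds into $U$. The triple $(\Gamma,P,Q)$ of \eqref{EqTriple} is then transverse.

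Call $(\Gamma',P',Q')$ an \emph{extension} if it arises from $(\Gamma,P,Q)$ by finitely many applications of Lemma \ref{LemAdjoin}. An extension satisfies the hypotheses of Theorem \ref{TheoSep}. By Lemma \ref{LemHom} and the universal property of $U$, a morphism $f$ from an extension to an exact triple $(\Sigma,R,S)$ induces a homomorphism of skew braces
\[
f_*:U\to\Sigma,\qquad f_*(a) = f(\kk(a))\quad\text{for }a\in A\cup B.
\]
We say that $w\in\Gamma'$ \emph{represents} $u\in U$ if $f(w) = f_*(u)$ for all such $f$. It then also represents $u$ in every larger extension.

We claim that, given $u\in U$, every extension is contained in one in which $u$ is represented. We use induction on the length of an expression for $u$ in elements of $A\cup B$. An element $a\in A\cup B$ is represented by $\kk(a)$. Suppose that $w,w'$ represent $u,u'$. Then $ww'$ and $w^{-1}$ represent $u\cdot u'$ and $u^{-1}$. After applying Lemma \ref{LemAdjoin} if necessary, we can write $w = rs^{-1}$ with $r\in P'$ and $s\in Q'$. By \eqref{EqFact}, the elements $rw's^{-1}$ and $r^{-1}s$ then represent $u\circ u'$ and $\bar u$. This proves the claim.

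Now let $w\in\Gamma'$ represent $u\neq e$. The natural morphism from $(\Gamma,P,Q)$ to $(\Gamma_U,P_U,Q_U)$ extends to a morphism $h$ on $\Gamma'$, and $h_*$ is the embedding $\kk:U\to\Gamma_U$. So $h(w) = \kk(u)\neq1$, and hence $w\neq1$. By residual finiteness of $\Gamma'$ and Theorem \ref{TheoSep}, there is a finite quotient of $\Gamma'$ in which $w$ survives and the images of $P',Q'$ are transverse. Proposition \ref{PropComp} now gives a morphism $f$ from $(\Gamma',P',Q')$ to a finite exact triple with $f_*(u) = f(w)\neq1$.
\end{proof}

\section{Simple skew braces of nilpotent type}

The simple skew braces obtained so far have non-solvable additive group. For a single skew brace, one can stay much closer to the given groups. The construction below adapts two known devices. The first is to let a central coordinate act by an automorphism, as in the simple braces of \cite{Bac18,CJO21}. The second is to use an extraspecial additive group, as in \cite{Dam26b}. Subgroups of direct powers with a cyclic shift are also used in \cite{Dam26a}.

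\begin{Theorem}
Let $A$ be a skew brace of finite order $n>1$, and let $\ell>n$ be a prime. Then $A$ embeds into a finite simple skew brace $D$ with
\[
(D,\cdot)\cong E\times(B,\cdot),\qquad (D,\circ)\cong W\rtimes\big((B,\circ)\rtimes\Z/\ell\Z\big).
\]
Here $B$ is a sub-skew brace of $A^\ell$, the group $E$ is an extraspecial $\ell$-group, and $W$ is an $\F_\ell$-vector space.

In particular, if $(A,\cdot)$ is nilpotent of class $c$, then $(D,\cdot)$ is nilpotent of class $\max(c,2)$. Oddness of the order, and solvability of either group, also pass from $A$ to $D$.
\end{Theorem}
\begin{proof}
Let $\sigma$ be the cyclic shift of $A^\ell$, and let $N = [A^\ell,\sigma]$ be the additive subgroup generated by the elements $x^{-1}\cdot\sigma(x)$. It is normal in $(A^\ell,\cdot)$. Since $\ell$ does not divide $n$, the theory of coprime actions gives $[N,\sigma] = N$. Let $B$ be the sub-skew brace generated by $N$. It is invariant under $\sigma$.

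Modulo $N$, the tuple $(a,\ldots,a,e,\ldots,e)$ with $n$ entries equal to $a$ is congruent to $(a^n,e,\ldots,e)$, which is trivial. So these tuples form a copy of $A$ inside $B$. As $n<\ell$, they also show that $\sigma$ is non-trivial on $B$.

The group $G = (B,\circ)\rtimes\langle\sigma\rangle$ acts faithfully on the set $B$, with $b\sigma^t$ sending $x$ to $b\circ\sigma^t(x)$. As $\ell$ is odd, $G$ acts faithfully on the space $W_0$ of functions $B\to\F_\ell$ with sum zero. Put $W = W_0\oplus W_0^*$, with its $G$-invariant symplectic form $\omega$. Since $\ell$ does not divide $|B|$, the group $(B,\circ)$ fixes no non-zero vector of $W_0$. By Maschke's theorem, $W$ is spanned by the vectors $bw-w$ with $b\in B$ and $w\in W$.

On $D = W\times\F_\ell\times B$, define
\begin{align*}
(w,t,b)\cdot(w',t',b') &= \big(w+w',\ t+t'+\omega(w,w'),\ b\cdot b'\big),\\
(w,t,b)\circ(w',t',b') &= \big(w+gw',\ t+t',\ b\circ\sigma^t(b')\big),\qquad g = b\sigma^t\in G.
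\end{align*}
These are group laws of the stated form. We compute
\[
\lambda_{(w,t,b)}(w',t',b') = \big(gw',\ t'-\omega(w,gw'),\ \lambda_b\sigma^t(b')\big),
\]
which is an automorphism of $(D,\cdot)$. So $D$ is a skew brace, and it contains $B$ as the set of elements $(0,0,b)$.

Let $I\neq\{e\}$ be an ideal of $D$. It contains an element with non-zero $W$-component. Indeed, if $x = (0,t,b)\in I$ is non-trivial, then $g = b\sigma^t\neq1$, and we can apply \eqref{EqIdeal} to $x$ and $y = (w',0,e)$ with $gw'\neq w'$. Additive commutators of such an element with the elements $(w',0,e)$ show that $z = (0,1,e)\in I$.

The map $\lambda_z$ restricts to $\sigma$ on $B$. By \eqref{EqIdeal}, the ideal $I$ contains $[N,\sigma] = N$, and hence $B$. Applying \eqref{EqIdeal} once more, with $x\in B$, and using that $z\in I$, we find that $I$ contains all $(bw-w,0,e)$. Therefore $I = D$.
\end{proof}

In particular, every finite nilpotent group is a subgroup of the additive group of a finite simple skew brace of nilpotent type. Such simple skew braces thus exist with additive group of any nilpotency class $c\geq2$.

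\end{document}
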